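# The Range of Gaussian Behaviour for Moments of Traces in the GUE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonnadula, Keating and Mezzadri bounded the rate at which the $n$th moment of the trace of the $k$th Chebyshev polynomial of an $N\times N$ GUE matrix approaches its Gaussian limit. We replace their bounds by exact coefficients with a remainder uniform in $n$ and $k$, and we find how fast $n$ and $k$ may grow with $N$. The joint moments of order $n$ of the first $k$ traces are asymptotically Gaussian if and only if $nk^2=o(N^{2/3})$, and in that range we determine the error up to absolute constants. For a single trace there are two thresholds. The first is $nk\asymp N^{2/3}$ for even $k$ and $nk^2\asymp N$ for odd $k$. The second is sharp and lies at $nk^3\sim\frac94N\log^2(nk)$. The proofs rest on a bound for Norbury's lattice point counts that is uniform in all parameters and has the optimal exponential rate.

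## 1. Introduction

For the classical compact groups, Diaconis and Shahshahani [7] showed that joint moments of traces are exactly Gaussian up to a total degree proportional to the matrix size. In the Gaussian Unitary Ensemble (GUE) the corresponding variables are traces of Chebyshev polynomials. Johansson [13] proved that they converge to independent normal variables, but their moments are only approximately Gaussian. Our aim is to find the range of orders and degrees in which the approximation holds.

Jonnadula, Keating and Mezzadri [15] expressed joint moments of traces through characters of the symmetric group. They deduced in [15, Theorem 2.3] that the error in the $n$th moment of the $k$th trace is $O(N^{-1})$ or $O(N^{-2})$, according to parity. Their bounds for the leading coefficient grow like $n^{3nk/8}$ or faster, and the dependence of the remainder on $n$ and $k$ is not controlled.

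Optimal rates in Wasserstein and total variation distance were obtained by Lambert, Ledoux and Webb [16], by Angst, Herry, Malicet and Poly [2], and by Grzybowski and Meckes [10]. These distances do not control high moments. Johansson and Lambert [14] treated a growing number of traces for the unitary group. Collins and Nagatsu [6], building on [5], gave multi-trace expansions with explicit dependence on the degrees. Their remainders involve suprema over an interval larger than the limiting spectrum, on which Chebyshev polynomials are exponentially large. Traces of high degree also appear in work on the spectral edge [19, 8], where $k\asymp N^{1/3}$ is the natural scale for Chebyshev polynomials.

We work with cumulants. Their coefficients are the lattice point counts of Norbury [17]; see also [18, 9]. The top-degree parts of these counts are generating polynomials for intersection numbers, which were estimated by Aggarwal [1] and by Guo, Yang and Zagier [11]. For the counts themselves, Borot, Eynard and Giacchetto [4] proved uniform bounds with a non-optimal exponential rate. We need the optimal rate, because it fixes the constant $9/4$. We borrow from [1] the idea of applying the recursion to the smallest argument and comparing it with a walk on the number of arguments.

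Section 2 contains the results. Section 3 recalls the recursion and the formula for a single trace. The bound on joint cumulants is proved in Section 4 and applied to moments in Section 5.

## 2. Statements and results

Let $M$ be an $N\times N$ Hermitian matrix with density proportional to $\exp(-\frac12\operatorname{Tr}M^2)$. As in [15, Section 6], put $M_R=M/\sqrt{4N}$ and
$$X_k=\operatorname{Tr}T_k(M_R)-\mathbb E\operatorname{Tr}T_k(M_R),$$
where $T_k$ is the Chebyshev polynomial of the first kind. Let $Z$ be standard normal and $\mu_n=\mathbb E|Z|^n$. The absolute and relative errors are
$$\mathcal E_{n,k}=\mathbb E X_k^n-\Big(\frac{\sqrt k}2\Big)^n\mathbb EZ^n,\qquad \varepsilon_{n,k}=\frac{\mathcal E_{n,k}}{(\sqrt k/2)^n\mu_n}.$$
They vanish if $n=1$, if $k=1$, or if $nk$ is odd. In statements about them we therefore assume that **$n,k\ge2$ and $nk$ is even**.

Put $\nu=1$ for odd $n$ and $\nu=2$ for even $n$. The letters $c,C$ denote positive constants, absolute unless stated otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

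Let $Q(k)=(k^2-2)(k^2-4)$ for even $k$, and $Q(k)=(k^2-1)(k^2-5)$ for odd $k$. For odd $n$ define
$$d(n,k)=2^{-n}k^{(n+3)/2}\,\frac{(n-1)\,n!!}6,$$
and for even $n$ define
$$d(n,k)=2^{-n}k^{n/2}(n-1)!!\left[\frac{nkQ(k)}{192}+\frac{n(n-2)k^2(k^2-1)}{24}+\mathbf 1_{k\text{ even}}\frac{n(n-2)(n-4)k^3}{72}\right].$$

**Theorem 2.1.** *Let $N_0=nk^3$ for odd $k$ and $N_0=nk^3+(nk)^{3/2}$ for even $k$. For all $N\ge N_0$,*
$$\frac{d(n,k)}{N^\nu}\le\mathcal E_{n,k}\le\frac{d(n,k)}{N^\nu}\Big(1+C\frac{N_0^2}{N^2}\Big).$$
*The lower bound holds for every $N$.*

Thus $d(n,k)$ is the exact value of the coefficients $d_1,d_2,d_3$ estimated in [15]. The value follows from the first few polynomials in [17]. The new part of the theorem is its uniformity.

For joint moments, define
$$\varepsilon^*_{n,k}=\frac1{\mu_n}\sup_{\alpha_1^2+\dots+\alpha_k^2=1}\bigg|\mathbb E\Big(\sum_{a=1}^k\alpha_a\frac{2X_a}{\sqrt a}\Big)^n-\mathbb EZ^n\bigg|.$$
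This covers every polynomial test function of degree at most $k$. A symmetric multilinear form on a Hilbert space has the same norm as its restriction to the diagonal [3]. Hence $\mu_n\varepsilon^*_{n,k}$ is also the largest error in a mixed moment of $n$ such normalised linear combinations.

**Theorem 2.2.** *Let $n\ge2$, $k\ge3$ and $\vartheta=n^{3/2}k^3/N$. Then $\varepsilon^*_{n,k}\ge c\vartheta^\nu$ for every $N$, and*
$$\varepsilon^*_{n,k}\asymp\vartheta^\nu\qquad\text{if }\vartheta\le1.$$
*In particular, $\varepsilon^*_{n,k}\to0$ if and only if $nk^2=o(N^{2/3})$.*

A single trace can remain Gaussian in a larger range. Write $I_0(2x)=\sum_{m\ge0}x^{2m}/m!^2$ and set
$$u=\sqrt{\frac{nk^3}N},\qquad \omega=\left(\frac{I_0(nu/3)-1}{k^{n/2}\mu_n}\right)^{1/n},\qquad \beta=\begin{cases}\dfrac{(nk)^{3/2}}{6N},&k\text{ even},\\[8pt]\dfrac{n^2k^2(k^2-1)}{24N^2},&k\text{ odd}.\end{cases}$$

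**Theorem 2.3.** *Let $N\to\infty$, with $n$ and $k$ depending arbitrarily on $N$.*

*(a) If $n$ is bounded, then $\varepsilon_{n,k}\to0$ if and only if $\omega\to0$.*

*(b) Let $n\to\infty$. Then $\beta\to0$ is necessary for $\varepsilon_{n,k}\to0$. If $\beta\to0$, then*
$$\varepsilon_{n,k}\to0\ \text{ when }\limsup\omega<1,\qquad\varepsilon_{n,k}\to\infty\ \text{ when }\liminf\omega>1,$$
*and for bounded $\omega$ we have $(1+\varepsilon_{n,k})^{1/n}=\max(1,\omega)+o(1)$.*

*(c) If $\beta$ is bounded and $\omega\to0$, then*
$$\varepsilon_{n,k}=o(1)+\begin{cases}\cosh\beta-1,&k\text{ even},\ n\text{ even},\\ \sinh\beta,&k\text{ even},\ n\text{ odd},\\ e^\beta-1,&k\text{ odd}.\end{cases}$$

Stirling's formula and the estimate $I_0(y)-1\asymp e^y/\sqrt y$ for $y\ge2/3$ give
$$\log\omega=\frac u3-\frac12\log\frac{nk}e-\frac{\log(nu)}{2n}+O\Big(\frac1n\Big)\qquad(u\ge1).\tag{2.1}$$
For $u<1$ we have $\omega\le C/\sqrt{nk}$. So, for fixed $\delta>0$ and $nk\to\infty$,
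$$\omega\to0\ \text{ if }\ nk^3\le(\tfrac94-\delta)N\log^2(nk),\qquad\omega\to\infty\ \text{ if }\ nk^3\ge(\tfrac94+\delta)N\log^2(nk).$$

**Corollary 2.4.** *(a) For fixed $k$, $\varepsilon_{n,k}\to0$ if and only if $n=o(N^{2/3})$ when $k$ is even, and $n=o(N)$ when $k$ is odd.*

*(b) For fixed $n$, $\varepsilon_{n,k}\to0$ if and only if*
$$\sqrt{\frac{nk^3}N}-\frac12\log N-\Big(1+\frac3{2n}\Big)\log\log N\to-\infty.$$

*(c) All moments of $2X_k/\sqrt k$ converge to those of $Z$ if and only if $k=o\big(N^{1/3}(\log N)^{2/3}\big)$.*

**Remark.** Up to passing to subsequences, Theorem 2.3 decides whether $\varepsilon_{n,k}\to0$ in every case except the critical one, where $n\to\infty$, $\beta\to0$ and $\omega\to1$. There we prove only $\varepsilon_{n,k}\le e^{o(n)}$.

The parameter $\omega$ has a heuristic meaning, which the proofs do not use. An eigenvalue of $M_R$ at $\cosh\theta$, with $\theta$ small, has probability roughly $e^{-4N\theta^3/3}$ and contributes $e^{nk\theta}$ to $(2X_k)^n$. The largest value of the product is $e^{nu/3}$.

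All three theorems follow from one estimate. Put $Y_k=2\operatorname{Tr}T_k(M_R)+N\delta_{k,2}$. For a tuple $\mathbf k=(k_1,\dots,k_r)$ of positive integers, write the joint cumulant as
$$\kappa(Y_{k_1},\dots,Y_{k_r})=k_1\mathbf 1_{r=2,\ k_1=k_2}+\sum_{m\ge1}\frac{c_m(\mathbf k)}{N^m}.\tag{2.2}$$

**Theorem 2.5.** *For all $m,r\ge1$ and all $\mathbf k$, with $K=k_1+\dots+k_r$,*
$$0\le c_m(\mathbf k)\le Ce^{Cr^2/m}\,\frac{(K+2m)^{3m}}{36^m\,m!^2}.$$
*The number $36$ cannot be increased.*

## 3. Background

### 3.1 Loop equations

The following is a form of Norbury's recursion [17]. In his notation $c_{2g-2+r}(\mathbf k)=k_1\cdots k_rN_{g,r}(\mathbf k)$. We include a derivation, so this identification is not needed. Terms containing an argument less than $1$ are omitted throughout.

**Proposition 3.1.** *The expansion (2.2) holds and is finite. The non-zero values of $c_1$ are among*
$$c_1(2v)=\binom{v+1}3,\qquad c_1(a,b,b')=abb'\quad(a+b+b'\text{ even}).$$
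*Put $L(a,b,j)=\min(a,b,j)+2(j-b)_+$. For $m\ge2$ and a tuple $\mathbf k_S=(k_i)_{i\in S}$,*
$$\begin{aligned}c_m(a,\mathbf k_S)={}&\sum_{i\in S}k_i\sum_{j\ge1}L(a,k_i,j)\,c_{m-1}(a+k_i-2j,\mathbf k_{S\setminus i})\\&+\sum_{\substack{p,q,j\ge1\\p+q+2j=a}}j\bigg[c_{m-1}(p,q,\mathbf k_S)+\sum_{\substack{m_1+m_2=m-1\\I\sqcup J=S}}c_{m_1}(p,\mathbf k_I)\,c_{m_2}(q,\mathbf k_J)\bigg],\end{aligned}\tag{3.1}$$
*where $m_1,m_2\ge1$. Consequently $c_m(\mathbf k)\ge0$, and it vanishes unless*
$$K\text{ is even},\qquad r\equiv m\pmod2,\qquad r\le m+2,\qquad K\ge2m+2.\tag{3.2}$$

*Proof.* Let $H=2M_R$ and define $U_i$ by $\sum_iU_i(x)z^i=(1-xz+z^2)^{-1}$. We have $xU_{a-1}=U_a+U_{a-2}$ and $\frac d{dx}2T_b(x/2)=bU_{b-1}(x)$. We also have
$$\frac{U_{a-1}(x)-U_{a-1}(y)}{x-y}=\sum_{i+l=a-2}U_i(x)U_l(y),\qquad U_{a-1}U_{b-1}=\sum_{l=1}^{\min(a,b)}U_{a+b-2l},$$
and
$$\operatorname{Tr}U_i(H)=N\delta_{i,0}+\sum_{1\le p\le i,\ p\equiv i\ (2)}Y_p.$$

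For a polynomial $P$ in the $Y_b$, Gaussian integration by parts gives
$$N\,\mathbb E\big[\operatorname{Tr}(HU_{a-1}(H))P\big]=\sum_{i+l=a-2}\mathbb E\big[\operatorname{Tr}U_i(H)\operatorname{Tr}U_l(H)P\big]+\sum_bb\,\mathbb E\Big[\operatorname{Tr}(U_{a-1}U_{b-1})(H)\frac{\partial P}{\partial Y_b}\Big].$$
For the formal series $\mathcal Z=\mathbb E\exp\sum t_aY_a$, with $\partial_a=\partial/\partial t_a$, this becomes
$$N(\partial_a-at_a)\mathcal Z=\sum_{p+q+2j=a}j\,\partial_p\partial_q\mathcal Z+\sum_{b,j\ge1}bt_b\min(a,b,j)\,\partial_{a+b-2j}\mathcal Z.$$
Substituting $\mathcal Z=\exp(\frac12\sum at_a^2+F)$, we obtain
$$\begin{aligned}N\partial_aF={}&\sum_{p+q+2j=a}j(\partial_p\partial_qF+\partial_pF\,\partial_qF)+\sum_{b,j\ge1}bt_bL(a,b,j)\,\partial_{a+b-2j}F\\&+\sum_{2p+2j=a}jp+\frac a2\sum_{a+b+b'\text{ even}}bb'\,t_bt_{b'}.\end{aligned}$$
The last term comes from symmetrising in $b,b'$ and using
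$$(a-b-b')_++\min\big(a,b,\tfrac{a+b-b'}2\big)_++\min\big(a,b',\tfrac{a+b'-b}2\big)_+=a.$$

Now differentiate at $t=0$. By induction on $K$, each derivative of $F$ is a polynomial in $1/N$ without constant term. Comparing coefficients gives $c_1$ and (3.1). The remaining statements follow by induction on $m$. $\square$

If $a\le b$ and $a+b-2j\ge1$, then $j<b$, so
$$L(a,b,j)=\min(a,j).\tag{3.3}$$
One step of the recursion gives
$$\begin{aligned}c_2(k,k)&=k\binom{k+2}5+k\sum_{1\le j<k/2}j\binom{k-2j+1}3=\frac{k^2Q(k)}{96},\\c_2(k,k,k,k)&=6k^3\sum_{j=1}^{k-1}j(k-j)=k^4(k^2-1).\end{aligned}\tag{3.4}$$

### 3.2 A single trace

Haagerup and Thorbjørnsen [12, Section 4] showed that for $g\ge1$ the coefficient of $N^{1-2g}$ in $\mathbb E\operatorname{Tr}(x-H)^{-1}$ is
$$\sum_{s=2g}^{3g-1}C_{g,s}(x^2-4)^{-s-1/2}.$$
Here $C_{1,2}=1$ and
$$C_{g+1,s}=\frac{(2s-3)(2s-1)}{s+1}\big((s-1)C_{g,s-2}+(4s-10)C_{g,s-3}\big).\tag{3.5}$$
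For $x=z+1/z$ we have $(1/z-z)/(x-\lambda)=1+\sum_{K\ge1}2T_K(\lambda/2)z^K$. Therefore
$$c_{2g-1}(2v)=\sum_{s=2g}^{3g-1}C_{g,s}\binom{v+s-1}{2s-1}.\tag{3.6}$$

## 4. Correlations

We compare $c_m(\mathbf k)$ with $b_m(K/2)$, where
$$b_m(v)=6^m(m-1)!\,\frac{(v+m)^{3m}}{(3m)!}.$$
By Stirling's formula,
$$\frac{6^m(m-1)!}{(3m)!}\asymp\frac{8^m}{36^m\,m!^2}.\tag{4.1}$$
Let $\psi(m,r)$ be the supremum of $c_m(\mathbf k)/b_m(K/2)$ over all tuples of length $r$.

### 4.1 Preliminary bounds

**Lemma 4.1.** *For odd $m$,*
$$\frac17\,6^m(m-1)!\,\frac{(v-2m)_+^{3m}}{(3m)!}\le c_m(2v)\le\frac13b_m(v).$$

*Proof.* Write $m=2g-1$ and $C_g^*=C_{g,3g-1}$. From (3.5),
$$\frac{C_g^*}{6^m(m-1)!}=\frac{2g-1}{6g}\prod_{l=1}^{g-1}\Big(1-\frac1{36l^2}\Big)\in\Big[\frac17,\frac13\Big].$$
The term $s=3g-1$ in (3.6) gives the lower bound.

For $4\le s\le3g+2$, both coefficients in (3.5) are at most $C^*_{g+1}/C^*_g$. Hence $C_{g,3g-1-i}\le\binom{g-1}iC_g^*$ by induction. Moreover
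$$\binom{v+s-1}{2s-1}\le\frac{v^{2s-1}}{(2s-1)!},\qquad\binom{g-1}i\le\binom{2g-2}{2i}\le\frac{m^{2i}}{(2i)!}.$$
It follows that
$$c_m(2v)\le C_g^*\sum_{i=0}^{g-1}\frac{m^{2i}\,v^{3m-2i}}{(2i)!\,(3m-2i)!}\le C_g^*\frac{(v+m)^{3m}}{(3m)!}.\qquad\square$$

**Lemma 4.2.** *Let $m\ge2$. Let $\mathbf k=(a,\mathbf k_S)$ have length $r$, sum $K=2v$ and smallest entry $a$. Then*
$$\frac{c_m(\mathbf k)}{b_m(v)}\le\frac m{m-1}\Big[\frac aK\psi(m-1,r+1)+\Big(1-\frac aK\Big)\psi(m-1,r-1)\Big]+R,\tag{4.2}$$
*where $\psi(\cdot,0)=0$ and*
$$R=\frac16\sum_{\substack{m_1+m_2=m-1\\I\sqcup J=S}}\frac{(m_1-1)!\,(m_2-1)!}{(m-1)!}\,\psi(m_1,|I|+1)\,\psi(m_2,|J|+1).$$

*Proof.* For integers $\alpha,\gamma\ge1$ and $y\ge0$,
$$\sum_{j\ge1}j\frac{(y-j)_+^\alpha}{\alpha!}\le\frac{y^{\alpha+2}}{(\alpha+2)!},\qquad\sum_{i=0}^y\frac{i^\alpha(y-i)^\gamma}{\alpha!\,\gamma!}\le\frac{(y+1)^{\alpha+\gamma+1}}{(\alpha+\gamma+1)!}.$$
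For the first inequality put $f(y)=y_+^{\alpha+2}/(\alpha+2)!$. Since $f''$ is convex, $f''(y)\le f(y+1)-2f(y)+f(y-1)$, and the resulting sum telescopes. For the second, bound $i^\alpha(y-i)^\gamma$ by $\int_i^{i+1}x^\alpha(y+1-x)^\gamma dx$.

These inequalities give
$$K\sum_{j=1}^vj\,b_{m-1}(v-j)\le\frac m{m-1}b_m(v),$$
and, when $m_1+m_2=m-1$,
$$\sum_{v_1+v_2+j=v}j\,b_{m_1}(v_1)b_{m_2}(v_2)\le\frac{(m_1-1)!\,(m_2-1)!}{6\,(m-1)!}\,b_m(v).$$
Insert them in (3.1). In the first line $L(a,k_i,j)\le j$ by (3.3), and $\sum_{i\in S}k_i=K-a$. In the linear term of the second line there are at most $a$ pairs $(p,q)$ for each $j$. In the quadratic term, for fixed $I$ and $J$, the half-sums $v_1,v_2$ of the two tuples are integers and determine $p,q$. $\square$

**Lemma 4.3.** *For all $m$ and $r$, $\psi(m,r)\le m(m+1)(4/3)^m$.*

*Proof.* By (3.2) we may assume $|S|\le m+1$, and a term of $R$ vanishes unless $|I|\le m_1+1$ and $|J|\le m_2+1$. Embed $S$ in a set of size $m+1$. Each such $I$ is the intersection of $S$ with a subset of size $m_1+1$, so there are at most $\binom{m+1}{m_1+1}$ choices.

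Put $x_m=\sup_r\psi(m,r)/(m(m+1))$. Then (4.2) gives
$$x_m\le x_{m-1}+\frac16\sum_{m_1+m_2=m-1}x_{m_1}x_{m_2}.$$
Also $x_1\le1/6$, because $c_1(\mathbf k)\le8v^3/27$ and $b_1(v)=(v+1)^3$. The partial sums $P_l=\sum_{m\le l}x_m(3/4)^m$ therefore satisfy
$$P_l\le\tfrac18+\tfrac34P_{l-1}+\tfrac18P_{l-1}^2.$$
By induction $P_l\le1$ for all $l$. $\square$

### 4.2 The optimal rate

*Proof of Theorem 2.5.* By (4.1) it is enough to prove
$$\psi(m,r)\le h(m,r):=C_0\,w_r\,e^{\Theta r^2/m},\qquad w_r=2-\frac1r,\quad\Theta=\frac1{3\delta^2}.$$
We choose first $\delta\le1/100$ small, then $m_0\ge21$ large, and finally $C_0$ large.

Since $e^{1/3}>4/3$, Lemma 4.3 gives the claim when $r>\delta m$, and also when $m<m_0$. Lemma 4.1 and (3.2) give it when $r=1$. For $m\ge m_0$ and $2\le r\le\delta m$ we use (4.2) and induction on $m$. Put $x=r/m$.

*The quadratic term.* By symmetry, $R$ is at most twice the sum of its terms with $m_1\le m_2$. Write $s=m_1+1$, so that $m_2=m-s$ and $2\le s\le s^*:=\lfloor(m+1)/2\rfloor$. There are at most $\binom{r-1+s}s$ subsets $I$ with $|I|\le s$. Bound the first factor $\psi$ by Lemma 4.3, and the second by
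$$h(m-s,r)\le h(m,r)\exp\Big(\frac{sm}{3(m-s)}\Big)\le e^{0.7s}h(m,r).$$
As $\frac43e^{0.7}<3$, we obtain
$$R\le h(m,r)\sum_{s=2}^{s^*}y_s,\qquad y_s=3^s\binom{r-1+s}s\bigg/\binom{m-1}s.$$

The ratio $y_{s+1}/y_s=3(r+s)/(m-1-s)$ increases with $s$, and it is at most $1/2$ for $s\le m/10$. Moreover $y_2\le Cx^2$, and for small $\delta$,
$$y_{s^*}\le Cm\,(\sqrt3/2)^m(e/\delta)^{\delta m}\le Cm\,(0.9)^m.$$
By log-convexity, all terms with $m/10\le s\le s^*$ are exponentially small in $m$. Hence $R\le C_1x^2h(m,r)$, with $C_1$ independent of $\delta$. We now fix $\delta$ so that also $C_1\delta\le1/4$.

*The linear term.* The function $h$ increases with $r$, and $a/K\le1/r$. Also
$$\frac{(r+1)^2}{m-1}-\frac{r^2}m\le3x,\qquad\frac{(r-1)^2}{m-1}-\frac{r^2}m\le-x.$$
Since $w_r$ is increasing and strictly concave,
$$\rho_r:=\frac{w_{r+1}+(r-1)w_{r-1}}{r\,w_r}<1.$$
The square bracket in (4.2), divided by $h(m,r)$, is therefore at most
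$$\rho_re^{-\Theta x}+\frac2r\big(e^{3\Theta x}-e^{-\Theta x}\big).$$
The second summand is $O_\delta(x/r)=O_\delta(1/m)$. Altogether, with $C_2$ depending only on $\delta$,
$$\frac{\psi(m,r)}{h(m,r)}\le\rho_re^{-\Theta x}+\frac{C_2}m+C_1x^2.$$

If $r\ge4C_2$, the right side is at most $(1-x/2)+x/4+x/4=1$. For each of the finitely many smaller $r$ it tends to $\rho_r<1$ as $m\to\infty$. It is thus at most $1$ for a suitable $m_0$, which does not depend on $C_0$. This closes the induction.

To see that $36$ is optimal, use the lower bound in Lemma 4.1 with (4.1). Let $v\to\infty$ and then $m\to\infty$. $\square$

By (3.2) we may always assume $r\le3m$ and $2m\le K$. Theorem 2.5 therefore implies
$$c_m(\mathbf k)\le\frac{(CK^3)^m}{m!^2}.\tag{4.3}$$
For joint moments we also need to know that small entries make $c_m$ small.

**Lemma 4.4.** *If $a\le a'$ have the same parity, then*
$$\frac{c_m(a,\mathbf k_S)}a\le2\,\frac{c_m(a',\mathbf k_S)}{a'}.$$

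*Proof.* For $m=1$ this is clear. For $m\ge2$, index the first sum in (3.1) by $p=a+b-2j$, where $b=k_i$, and the second by $(p,q)$. Then only the kernels depend on $a$, and it suffices to check the inequality for each kernel.

The second kernel is $\frac12(a-p-q)_+$. For $p\ge b$ the first is $\frac12(a+b-p)_++\frac12(a-b-p)_+$. After division by $a$, both are non-decreasing in $a$.

For $p<b$ the first kernel equals $a$, $\frac12(a+b-p)$ and $a-p$ on the ranges $a\le b-p$, $b-p\le a\le b+p$ and $a\ge b+p$ respectively. So it always lies between $a/2$ and $a$. $\square$

## 5. Eigenvalue fluctuations

The cumulants and moments below are polynomials in $1/N$, so we allow $N$ to be any positive real number.

### 5.1 Cumulants

For $r\ge2$, let $\kappa_r$ be the $r$th cumulant of $2X_k$, with $k$ subtracted when $r=2$. Thus $\kappa_r=\sum_mc_m(k,\dots,k)N^{-m}$. Put
$$\tau=k^3/N,\qquad u_r=\sqrt{r\tau},$$
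so that $u=u_n$.

**Proposition 5.1.** *(a) If $m_*\in\{r-2,r\}$ and $m_*\ge1$, then*
$$\frac1{r!}\sum_{m\ge m_*}\frac{c_m(k,\dots,k)}{N^m}\le C^r\tau^{m_*}e^{Cru_r}.$$

*(b) If $u_r$ exceeds a sufficiently large absolute constant, then*
$$\kappa_r\le C\,I_0(ru_r/3)\exp\Big(Cr\Big(\frac1{u_r}+\frac{u_r^2}k\Big)\Big).$$

*(c) Suppose that $rk$ is even, $u_r\to\infty$ and $u_r^2/k\to0$. Then, uniformly in $r$,*
$$\kappa_r\ge\frac cr\,(1-o(1))^r\,I_0(ru_r/3).$$

*Proof.* (a) By (4.3) and $(m_*+l)!\ge m_*!\,l!$, the sum is at most $(Cr^3\tau)^{m_*}m_*!^{-2}e^{Cru_r}$. Now use $m_*!\ge(r/3e)^{m_*}$ and $r^{m_*}\le e^rr!$.

(b) Put $x=ru_r/6$, so that $x^2=(rk)^3/(36N)$. By Theorem 2.5, the $m$th term of $\kappa_r$ is at most
$$C\exp\Big(\frac{Cr^2}m+\frac{6m^2}{rk}\Big)\frac{x^{2m}}{m!^2}.$$
By (4.3), the terms with $m>C_3x$ sum to at most $1$ if $C_3$ is large. For all other terms $m^2/(rk)\le Cru_r^2/k$.

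If $x/2\le m\le C_3x$, then $r^2/m\le12r/u_r$, which gives the required bound. If $m<x/2$, use $r^2/m\le3r$ and
$$\sum_{m<x/2}\frac{x^{2m}}{m!^2}\le2^xI_0(x)\le(2e)^x\le Ce^{-x/4}I_0(2x).$$
For large $u_r$ the factor $e^{-x/4}$ absorbs $e^{3Cr}$.

(c) Let $j_0=\lfloor k/\sqrt{u_r}\rfloor$, which is eventually at most $k/2$. Consider any tuple of length $r$ and sum $2v$ whose entries are all at least $k$. We claim that for odd $\ell$,
$$c_{\ell+r-1}(\mathbf k)\ge\frac1r\sum_{1\le j_1,\dots,j_{r-1}\le j_0}\Big(\prod_{i=1}^{r-1}2v_{i-1}j_i\Big)c_\ell(2v_{r-1}),\qquad v_i=v-j_1-\dots-j_i.\tag{5.1}$$
Indeed, apply (3.1) to the smallest entry $a$, and keep only the terms of the first line with $j\le j_0$. Their kernel is $j$ by (3.3), and the new entry is at least $k$. Also $\sum_{i\in S}k_i\ge2v(r-1)/r$. Induction on $r$ gives (5.1).

Now take $\mathbf k=(k,\dots,k)$, $v=rk/2$, and odd $\ell$ with $|\ell-x|\le\sqrt x$. Then
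$$\zeta:=\frac{rj_0+2\ell}v\to0,\qquad\lambda:=\frac{3\ell}{(1-\zeta)v}\sim\frac{u_r}k.$$
We have $v_i\ge(1-\zeta)v$. Since $1-y\ge e^{-y/(1-\zeta)}$ for $0\le y\le\zeta$, we also have
$$(v_{r-1}-2\ell)^{3\ell}\ge v^{3\ell}e^{-\lambda(2\ell+j_1+\dots+j_{r-1})}.$$
Lemma 4.1, (4.1) and (5.1) now give
$$\frac{c_{\ell+r-1}(\mathbf k)}{N^{\ell+r-1}}\ge\frac cr\bigg(\frac{2(1-\zeta)v}N\sum_{j=1}^{j_0}je^{-\lambda j}\bigg)^{r-1}e^{-2\lambda\ell}\,\frac{x^{2\ell}}{\ell!^2}.$$

Here $\lambda\to0$ and $\lambda j_0\to\infty$, so the inner sum is asymptotic to $\lambda^{-2}$. The bracket is therefore asymptotic to $rk^3/(Nu_r^2)=1$. Moreover $\lambda\ell/r=O(u_r^2/k)\to0$. Finally, by Stirling's formula, the sum of $x^{2\ell}/\ell!^2$ over the permitted $\ell$ is at least $cI_0(2x)$. $\square$

### 5.2 Moments

Let $W$ be a centred variable with variance $\sigma^2+\kappa_2$ and higher cumulants $\kappa_r$. Put
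$$\xi=\frac{\sqrt n}\sigma,\qquad A_r=\frac{\kappa_r\xi^r}{r!},\qquad\pi_s=\frac{\Gamma(\frac n2+1)}{\Gamma(\frac{n-s}2+1)\,(n/2)^{s/2}}\quad(0\le s\le n).$$
Extract the coefficient of $t^n$ in $e^{\sigma^2t^2/2}\exp\sum_{r\ge2}\kappa_rt^r/r!$, and use $\mu_n=n!/(2^{n/2}\Gamma(\frac n2+1))$. This gives
$$\frac{\mathbb EW^n-\sigma^n\mathbb EZ^n}{\sigma^n\mu_n}=\sum_{\substack{2\le s\le n\\s\equiv n\ (2)}}\pi_s\sum_{2l_2+3l_3+\dots=s}\ \prod_{r\ge2}\frac{A_r^{l_r}}{l_r!}.\tag{5.2}$$

The function $\log\pi_s$ is concave in $s$, and $\pi_0=\pi_2=1$. Hence
$$\pi_s\le1\quad(s\ge2),\qquad\pi_{s+t}\le\pi_s\pi_t.\tag{5.3}$$
For fixed $s$, $\pi_s\to1$ as $n\to\infty$, so $\pi_s$ is bounded below over all $n\ge s$.

Unless stated otherwise we take $W=2X_k$ and $\sigma^2=k$. Then (5.2) equals $\varepsilon_{n,k}$. By Proposition 3.1 it is a non-negative combination of $N^{-\nu},N^{-\nu-2},\dots$, and in particular it is non-increasing in $N$. We record that
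$$\tau\xi=\frac{u^2}{\sqrt{nk}},\qquad\tau\xi^2=\frac{u^2}k,\qquad\tau\xi^3=\frac{(nk)^{3/2}}N.\tag{5.4}$$
By Proposition 3.1 and (3.4), the leading terms of $A_2,A_3,A_4$ are respectively
$$\frac{nkQ(k)}{192N^2},\qquad\mathbf 1_{k\text{ even}}\frac{(nk)^{3/2}}{6N},\qquad\frac{n^2k^2(k^2-1)}{24N^2}.\tag{5.5}$$

*Proof of Theorem 2.1.* For odd $n$, the coefficient of $N^{-1}$ in (5.2) comes from $\pi_3A_3$. For even $n$, the coefficient of $N^{-2}$ comes from those of $A_2$, $\pi_4A_4$ and $\frac12\pi_6A_3^2$ that have $s\le n$. Substituting (5.5) gives $d(n,k)$. Positivity gives the lower bound.

It remains to prove that $\mathcal E_{n,k}\le Cd(n,k)N^{-\nu}$ at $N=N_0$. This suffices, because for $N\ge N_0$ each higher term is at most $(N_0/N)^{\nu+2}$ times its value at $N_0$.

We have $d(n,k)>0$ except when $n=k=2$, and $\mathcal E_{2,2}=0$ by (3.2). So we may discard finitely many pairs and assume that $nk$ is large.

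At $N=N_0$ we have $u\le1$, so $\tau\xi\le(nk)^{-1/2}$. Proposition 5.1(a) and a geometric series give
$$A_2\le C\frac{nk^5}{N^2},\qquad\sum_{r=4}^nA_r\le C\frac{n^2k^4}{N^2},\qquad\sum_{r=3}^nA_r\le C\frac{(nk)^{3/2}}N.$$
The first two bounds are $O(1)$. So is the third when $k$ is even, while $A_3=0$ when $k$ is odd. Thus $\exp\sum_{r=2}^nA_r=O(1)$.

For odd $n$, every term of (5.2) contains some $A_r$ with $r\ge3$. Hence $\varepsilon_{n,k}\le C(nk)^{3/2}/N$. For even $n$, every term contains either $A_3^2$ or some $A_r$ with $r\ne3$. Hence
$$\varepsilon_{n,k}\le\frac C{N^2}\big(nk^5+\mathbf 1_{n\ge4}\,n^2k^4+\mathbf 1_{n\ge6,\ k\text{ even}}\,n^3k^3\big).$$
In both cases the bound is at most a constant times the leading term. $\square$

*Proof of Theorem 2.2.* Apply (5.2) to $W=\sum_a2\alpha_aX_a/\sqrt a$ with $\sigma=1$.

By Lemma 4.4 we can raise each entry of a tuple $(a_1,\dots,a_r)$ with $a_i\le k$ to $k$ or $k+1$. Together with (4.3), this gives
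$$c_m(a_1,\dots,a_r)\le\frac{(Cr^3k^3)^m}{m!^2}\prod_{i=1}^r\frac{2a_i}k.$$
By the Cauchy–Schwarz inequality, $\sum_a|\alpha_a|\sqrt a\le k$. So the coefficient of $N^{-m}$ in $\kappa_r$ is at most $2^r(Cr^3k^3)^m/m!^2$ in absolute value, and the proof of Proposition 5.1(a) applies.

If $\vartheta\le1$, then $n\tau\le1$. We obtain
$$|A_2|\le C\vartheta^2,\qquad|A_r|\le C^r\vartheta\,(\vartheta/n)^{r-3}\quad(3\le r\le n).$$
Thus $|A_3|\le C\vartheta$ and $\sum_{r\ne3}|A_r|\le C\vartheta^2$. As in the previous proof, (5.2) is $O(\vartheta^\nu)$.

For the lower bound take $\alpha_a=\sqrt{2a/(k(k+1))}$. The coefficient of each $2X_a$ in $W$ is then at least $1/k$, and all terms of (5.2) are non-negative. Keeping only even degrees gives
$$\kappa_3\ge\frac1{k^3N}\Big(\sum_{a\le k,\ a\text{ even}}a\Big)^3\ge c\tau.$$
So $A_3\ge c\vartheta$. The terms $\pi_3A_3$ and $\frac12\pi_6A_3^2$ settle odd $n$ and even $n\ge6$.

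For $n=2,4$ we use $A_2$. If $a\ge4$ and $a\equiv b\pmod2$, then (3.1) gives
$$c_2(a,b)\ge b\sum_{p+q+2j=a}jpq\ge ca^5b.$$
Together with $c_2(3,3)=3$, this shows that $\kappa_2\ge c\tau^2$ for all $k\ge3$. Hence $A_2\ge c\vartheta^2$. $\square$

*Proof of Theorem 2.3.* If $nk$ is bounded, then $\varepsilon_{n,k}$, $\beta$ and $\omega$ all tend to $0$. Passing to subsequences, we may therefore assume that $\Lambda=\log(nk)\to\infty$, and that $n$ is either bounded or tends to infinity.

Put $r_0=3$ for even $k$ and $r_0=4$ for odd $k$. By (5.5), $A_{r_0}\ge\beta$. For $n\ge6$, (5.2) then gives $\varepsilon_{n,k}\ge c\min(\beta,\beta^2)$. This proves the necessity of $\beta\to0$ in (b).

In Steps 1–3 we assume that $\beta$ and $\omega$ are bounded, and constants may depend on these bounds. By (2.1), $u=O(\Lambda)$, so $\tau\xi=O(\Lambda^2/\sqrt{nk})$. By (5.4), $(u^2/k)^2\asymp\beta$ for odd $k$, and $(u^2/k)^2=6\beta\tau\xi$ for even $k$. Thus
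$$u^2/k=O(1),\qquad\text{and }\ u^2/k\to0\ \text{ if }\beta\to0.\tag{5.6}$$
When $n$ is bounded, boundedness of $\omega$ alone gives $u=O(\log k)$, and hence $\beta\to0$.

Call $r\in[2,n]$ *small* if $u_r\le c_0\Lambda$, and *large* otherwise. Here $c_0$ is chosen so that the factor $e^{Cu_r}$ in Proposition 5.1(a) is at most $(nk)^{1/100}$ for small $r$. Since $r/n=u_r^2/u^2$, every large $r$ satisfies $r\ge c'n$ for some $c'>0$.

*Step 1: small $r$.* For $r\ge5$ we have $r-4\ge r/5$. By Proposition 5.1(a) and (5.6), eventually
$$A_r\le(\tau\xi^2)^2(\tau\xi)^{r-4}\big(C(nk)^{1/100}\big)^r\le C(nk)^{-r/20}.$$
For $r=2,3,4$, the terms with $m\ge r$ contribute $O\big((\tau\xi)^r(nk)^{r/100}\big)=o(1)$ to $A_r$. The terms with $m=r-2$ are the last two entries of (5.5). The last entry tends to $0$ when $k$ is even, since it is at most $\beta\tau\xi$. Therefore
$$\sum_{r\text{ small},\ r\ne r_0}A_r\to0,\qquad A_{r_0}=\beta+o(1)\ \text{ if }r_0\text{ is small}.\tag{5.7}$$

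*Step 2: large $r$.* Put $G_j=k^{j/2}\mu_j\asymp(jk/e)^{j/2}$ and
$$B_r=\pi_rA_r=\binom nr\frac{G_{n-r}}{G_n}\,\kappa_r.$$
Let $r$ be large, $\rho=r/n$ and $y=nu/3$. Then $u\ge c_0\Lambda$ and $ru_r/3=\rho^{3/2}y$. Since $\rho\ge c'$, we have
$$\frac{G_{n-r}}{G_n}\le CG_n^{-\rho},\qquad I_0(\rho^{3/2}y)\le C\,I_0(y)^\rho\,e^{-\rho(1-\sqrt\rho)y}.$$
Moreover $\rho(1-\sqrt\rho)y\ge c\Lambda(n-r)$. Proposition 5.1(b) gives
$$B_r\le C\binom nre^{-c\Lambda(n-r)}(\omega e^\gamma)^r,\qquad\gamma=C\Big(\frac1\Lambda+\frac{u^2}k\Big).$$
Consequently, for any $\Omega\ge\omega e^\gamma$,
$$\sum_{r\text{ large}}B_r\Omega^{-r}\le C\,(1+e^{-c\Lambda})^n\Big(\frac{\omega e^\gamma}\Omega\Big)^{c'n}.\tag{5.8}$$
By (5.6), $\gamma$ is bounded, and $\gamma\to0$ if $\beta\to0$.

*Step 3: upper bounds.* By (5.3), each term of (5.2) is at most $\prod_rB_r^{l_r}/l_r!$, and $B_r\le A_r$.

Suppose that either $\omega\to0$, or else $n\to\infty$, $\beta\to0$ and $\limsup\omega<1$. Then (5.8) with $\Omega=1$ tends to $0$. If $n$ is bounded, then $\beta\to0$, so every $B_r$ tends to $0$ and $\varepsilon_{n,k}\to0$.

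If $n\to\infty$, then $r_0$ is small. The terms of (5.2) that contain some $A_r$ with $r\ne r_0$ sum to at most
$$\Big(\sum_{r\ne r_0}B_r\Big)\exp\sum_rB_r=o(1).$$
Hence
$$\varepsilon_{n,k}=o(1)+\sum_{\substack{1\le l\le n/r_0\\r_0l\equiv n\ (2)}}\pi_{r_0l}\frac{A_{r_0}^l}{l!}.$$
Now apply (5.7) and dominated convergence. This proves (c) and the convergence to zero in (a) and (b).

Next let $n\to\infty$ and $\beta\to0$, with $\omega$ only assumed bounded. Take $\Omega=(1+\delta)\max(1,\omega)$ for a fixed $\delta>0$. Since $s\le n$ in (5.2), the estimates (5.7) and (5.8) give
$$1+\varepsilon_{n,k}\le\Omega^n\exp\sum_rB_r\Omega^{-r}=(1+o(1))\,\Omega^n.\tag{5.9}$$

*Step 4: lower bounds.* Suppose that $\beta\to0$ and that $\omega$ is bounded away from $0$ and $\infty$. Then $u\asymp\Lambda$ by (2.1), and $u^2/k\to0$ by (5.6). Keep only the term $\pi_nA_n$ in (5.2). By Proposition 5.1(c),
$$\varepsilon_{n,k}\ge\frac{\kappa_n}{G_n}\ge\frac cn\,(1-o(1))^n\,\omega^n.\tag{5.10}$$
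Together with (5.9) and $\varepsilon_{n,k}\ge0$, this proves the formula for $(1+\varepsilon_{n,k})^{1/n}$.

Finally, suppose that $\omega\ge\omega_0$ along a subsequence, where $\omega_0>0$ in case (a) and $\omega_0>1$ in case (b). Increase $N$ continuously until $\omega=\omega_0$. This increases neither $\varepsilon_{n,k}$ nor $\beta$, and in case (a) it forces $\beta\to0$. So (5.10) applies. It shows that $\varepsilon_{n,k}$ is bounded away from $0$ in case (a), and tends to infinity in case (b). $\square$

*Proof of Corollary 2.4.* (a) For fixed $k$, the stated conditions say that $\beta\to0$. They imply $u\to0$, and hence $\omega\to0$. Now apply Theorem 2.3.

(b) If $u<1$, then $\omega\to0$ and the stated condition holds. If $u\ge1$, then $\log k=\frac13\log N+\frac23\log u+O_n(1)$. By (2.1),
$$3\log\omega=u-\frac12\log N-\Big(1+\frac3{2n}\Big)\log u+O_n(1).$$
This differs by $O_n(1)$ from the expression in the corollary when $\frac14\log N\le u\le\log N$. Below that range both tend to $-\infty$, and above it both tend to $+\infty$. The claim follows from Theorem 2.3(a).

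(c) Apply (b) for every fixed $n$. $\square$
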